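\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}
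\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Degree of the theta map in non-integral slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL$ be the ample generator of the Picard group of the moduli space of semistable bundles of rank $r$ and fixed determinant of degree $d$ on a complex curve of genus at least two. It is shown that $|\LL|$ defines a birational map whenever $r$ does not divide $d$, with no restriction on the curve. If $r$ and $d$ are coprime, this map is injective and immersive at every very stable bundle. In rank three it is a closed embedding.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to compute the degree of the most basic projective model of a moduli space of vector bundles. Let $C$ be a smooth projective complex curve of genus $g\ge2$, and let $\SU_C(r,\Lambda)$ be the moduli space of semistable bundles of rank $r$ with determinant $\Lambda$ of degree $d$. Its Picard group is generated by an ample line bundle $\LL$ (\cite{DN}). The question is whether the rational map
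$$
\varphi:\SU_C(r,\Lambda)\dashrightarrow \PP\big(H^0(\LL)^\vee\big)
$$
is birational onto its image. Since $|\LL|$ may have base points, intersection numbers are of little help.

When $r$ divides $d$, the question was raised by Beauville (\cite[6.1]{Bea}). There the answer depends on the curve, because $\varphi$ factors through an involution if $C$ is hyperelliptic. Generic injectivity for general curves of large genus is proved in \cite{BV12} and \cite{HH}. That case is not treated here.

For the other degrees, the closest work is due to Brivio and Verra. They proved that $\LL$ is very ample for $r=2$ and $d$ odd (\cite{BV99}), and that $\varphi$ is a morphism of degree one for $d\equiv\pm1 \pmod r$ (\cite{BV02}). The effective results for arbitrary $(r,d)$ concern higher powers of $\LL$ (see, e.g., \cite{PR}, \cite{EP}, \cite{LB} and the survey \cite{Popa}). The degree of $\varphi$ does not seem to have been determined for $d\not\equiv0,\pm1\pmod r$, nor does $\LL$ seem to have been proved very ample on any of these spaces in rank greater than two.

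The present paper settles the question for all non-integral slopes:
\begin{center}
\emph{if $r\nmid d$, then $\varphi$ is birational onto its image, for every curve of genus $g\ge 2$.}
\end{center}
In particular, there is no exception for hyperelliptic curves or for genus two. It is also shown that $\LL$ is very ample when $r=3$ and $3\nmid d$. No claim is made about very ampleness in higher rank.

The method is to recover a bundle $E$ from its theta divisor $\Theta_E$, which lies in a second moduli space $M$. If $\gcd(r,d)=1$, a general conormal vector of $\Theta_E$ is a Higgs field that factors through $E$, and monodromy singles out this factorization. If $\gcd(r,d)>1$, the bundles parametrized by $M$ have smaller rank than $E$, and this fails. One then computes the rational divisor classes on $\Theta_E$ by letting $E$ specialize in codimension one. As a result, the determinantal representation of $\Theta_E$ is unique up to twisting and transposition, and both ambiguities can be removed.

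Several ingredients are borrowed. The passage from monodromy to divisor classes is the classical Noether--Lefschetz argument (see \cite{Voi}). The dimension counts are of the kind used in \cite{RT} and \cite{PR}, and Hecke modifications are used as in \cite{NR}. Bundles are reconstructed from determinantal representations of tangent cones in \cite{HH}, and from Pl\"ucker coordinates in \cite{BV12}.

\smallskip
The sections are arranged as follows.

Section \ref{sec:notation} fixes the notation. Section \ref{sec:theta} introduces theta divisors and their determinantal sheaves, and gives the basic dimension estimate. Section \ref{sec:hecke} shows how to read a bundle off its determinantal sheaf.

Section \ref{sec:degree} is the main part. It treats the coprime case first, and then the singularities and divisor classes of $\Theta_E$ in the non-coprime case.

Section \ref{sec:applications} applies the coprime case to very ampleness in rank three.

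\smallskip
The main results are Theorem \ref{thm:coprime}, Theorem \ref{thm:main} and Theorem \ref{thm:rank3}.

\section{Terminology and notation}\label{sec:notation}

Everything is defined over $\CC$, and ``general'' refers to a dense Zariski open set. Write $K$ for the canonical bundle of $C$, $J$ for its Jacobian, and $\gamma=g-1$. Projective spaces and bundles parametrize lines. For coherent sheaves $A,B$ on $C$, put $\hom(A,B)=\dim\Hom(A,B)$ and $\langle A,B\rangle=\rk A\deg B-\rk B\deg A$. Riemann--Roch and Serre duality read
$$
\chi(A,B)=\langle A,B\rangle-\gamma\rk A\rk B,\qquad \Ext^1(A,B)^\vee=\Hom(B,A\otimes K).
$$

\begin{setup}\label{setup}
Assume throughout that $r\nmid d$, and set
$$
n=\gcd(r,d),\qquad k=r/n\ge2,\qquad e=d/n-k\gamma,\qquad N=k^2\gamma\ge4 .
$$
Let $\SU=\SU_C(r,\Lambda)$ and let $\cS\subset\SU$ be the stable locus. Let $M$ be the moduli space of stable bundles of rank $k$ and degree $e$, with varying determinant. As $\gcd(k,e)=1$, it is smooth and projective of dimension $N+1$, and $C\times M$ carries a universal bundle $\GG$.
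\end{setup}

For $E\in\SU$, $G\in M$ and any coherent sheaf $I$ one has
\begin{equation}\label{eq:numerics}
\chi(G,E)=0,\qquad \chi(I,E)=n\langle I,G\rangle,\qquad \chi(G,I)=-\langle I,E\rangle/n.
\end{equation}

Dimensions are counted on moduli stacks. The stack of coherent sheaves with the rank and degree of $A$ is smooth of dimension $-\chi(A,A)$. Extensions $0\to A\to\,\cdot\,\to B\to0$ form a vector bundle stack, of relative dimension $-\chi(B,A)$, over the stack of pairs $(A,B)$ (see \cite[\S3]{GHS}).

Let $\Quot(E;j,a)$ be the scheme of \emph{subsheaves} $I\subset E$ of rank $j$ and degree $a$. It is smooth of dimension $\chi(I,E/I)$ wherever $\Ext^1(I,E/I)=0$. The subsheaves of colength $\ell$ in a bundle of rank $j$ form a smooth irreducible variety of dimension $j\ell$.

A bundle $E$ is \emph{very stable} if $H^0(\End E\otimes K)$ has no nonzero nilpotent element. Such bundles form a dense open subset of $\cS$ (\cite{Lau}), and their duals are very stable. A map $E/I\to I\otimes K$ induces a nilpotent element, so for very stable $E$ every nonempty $\Quot(E;j,a)$ is smooth of dimension
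\begin{equation}\label{eq:verystable}
\chi(I,E/I)=\langle I,E\rangle-j(r-j)\gamma\ \ge 0 .
\end{equation}

\section{Theta divisors and determinantal sheaves}\label{sec:theta}

\subsection{Main definitions}

For $E\in\SU$, the direct image $Rp_{M*}\mathcal{H}om(\GG,E)$ is represented by a map $V^0\to V^1$ of vector bundles of equal rank on $M$. Let $\Theta_E$ be the zero scheme of its determinant. Its points are the $G$ with $\Hom(G,E)\neq0$. One says that $E$ \emph{has a theta divisor} if $\Theta_E\ne M$.

The following facts are standard (\cite{DN}; see also \cite[\S3]{Popa}). The line bundle $\det V^1\otimes(\det V^0)^{-1}$ is ample and independent of $E\in\SU$. For any bundle $G$ of rank $k$ and degree $e$, the inverse determinant of cohomology of $\mathcal{H}om(G,-)$ is the line bundle $\LL$ on $\SU$. Consequently the \emph{theta map}
$$
\vartheta:E\longmapsto\Theta_E
$$
is the rational map given by a linear subsystem of $|\LL|$.

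\begin{remark}\label{rem:subsystem}
Suppose that the map $\psi$ given by a subsystem of $|\LL|$ is defined at $E$. Then so is $\varphi$. If $\varphi(E')=\varphi(E)$, then $\psi$ is defined at $E'$ and $\psi(E')=\psi(E)$. Also, $\ker d\varphi\subset\ker d\psi$ at $E$. Thus injectivity and immersivity at $E$ may be checked on any subsystem.
\end{remark}

\begin{definition}
If $E$ has a theta divisor, its \emph{determinantal sheaf} and the transpose of that sheaf are
$$
\FF_E=\operatorname{coker}(V^0\to V^1),\qquad \FF_E^\dagger=\mathcal{E}xt^1(\FF_E,\OO_M)=\operatorname{coker}(V^{1\vee}\to V^{0\vee}).
$$
\end{definition}

Both are Cohen--Macaulay $\OO_{\Theta_E}$-modules. By Grothendieck--Riemann--Roch, $\ch(\FF_E)\in H^*(M,\QQ)$ does not depend on $E$.

The multiplicity of $\Theta_E$ at $G$ is at least $\hom(G,E)$. Hence $\hom(G,E)=1$ on the smooth locus of $\Theta_E$. On this locus the spaces $\Hom(G,E)$ form a line bundle $S$, and taking determinants gives
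\begin{equation}\label{eq:S}
\FF_E\simeq S\otimes\OO(\Theta_E),\qquad \FF_E^\dagger\simeq\FF_E^{-1}\otimes\OO(\Theta_E).
\end{equation}

\subsection{First-order variation}

For $s\in\Hom(G,E)$ and $t\in\Hom(E,G\otimes K)$, the composites
$$
st\in H^0(\End E\otimes K),\qquad ts\in H^0(\End G\otimes K)
$$
have the same trace. For $E\in\cS$, the pair $(st,-ts)$ defines a covector at $(E,G)\in\cS\times M$, where $st$ is taken modulo the scalars $H^0(K)$.

\begin{lemma}\label{lem:conormal}
\begin{enumerate}
\item[(i)] If $\hom(G,E)=1$ and $s,t\ne0$, then $(st,-ts)$ is, up to a nonzero factor, the differential of $\det(V^0\to V^1)$ on $\cS\times M$.
\item[(ii)] If $\hom(G,E)$ is constant on a smooth subvariety of $\cS\times M$, then all the covectors $(st,-ts)$ are conormal to it.
\end{enumerate}
\end{lemma}

\begin{proof}
A tangent vector $(\eta,\zeta)\in\Ext^1(E,E)\oplus\Ext^1(G,G)$ varies $V^0\to V^1$. The induced map from kernel to cokernel is the obstruction map
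$$
\Hom(G,E)\to\Ext^1(G,E),\qquad s\mapsto\eta s-s\zeta .
$$
Pairing with $t$ gives the value of $(st,-ts)$ on $(\eta,\zeta)$. The obstruction map computes the derivative of the determinant in corank one, and it vanishes along any smooth locus of constant corank.
\end{proof}

\subsection{Maps of non-maximal rank}

\begin{lemma}\label{lem:count}
Let $E\in\SU$ and $0<j<k$. The pairs $(G,[s])$, with $G\in M$ and $s:G\to E$ having image $I$ of rank $j$ and degree $a$, form a set of dimension at most
$$
N+\dim\Quot(E;j,a)-\langle I,E\rangle/n .
$$
\end{lemma}

\begin{proof}
The stack of subsheaves $I\subset E$ together with an extension $0\to A\to G\to I\to0$ has dimension
$$
\dim\Quot(E;j,a)-\chi(A,A)-\chi(I,A)=\dim\Quot(E;j,a)+N+\chi(G,I).
$$
Where $G$ is stable, its objects have no automorphisms and correspond to the pairs $(G,[s])$. Now use \eqref{eq:numerics}.
\end{proof}

Only finitely many $(j,a)$ occur, as $I$ is both a quotient of a stable bundle and a subsheaf of $E$. The lemma also applies to maps $t:E\to G\otimes K$, by considering $t^\vee:G^\vee\otimes K^{-1}\to E^\vee$ and replacing $d$ by $-d$.

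\begin{definition}
A bundle $E$ has \emph{property} (Q) if, for all $0<j<r$ and all $a$, the set of subbundles $I\subset E$ of rank $j$ and degree $a$ is empty or has dimension less than $\langle I,E\rangle$.
\end{definition}

By \eqref{eq:verystable}, very stable bundles have property (Q). The property passes to $E^\vee$, since $\langle(E/I)^\vee,E^\vee\rangle=\langle I,E\rangle$. It also implies the same inequality for the whole of $\Quot(E;j,a)$. Indeed, passing to subsheaves of colength $\ell$ in $I$ raises the dimension by $j\ell$ and $\langle I,E\rangle$ by $r\ell$.

\section{Hecke scrolls}\label{sec:hecke}

This section recovers $E$ from $\FF_E$ by restricting to a projective bundle over $C$.

\begin{setup}\label{setup:hecke}
Let $E,E'\in\SU$ have theta divisors. The stack of inclusions $G_0\subset G$ of colength one, with $G$ a bundle of rank $k$ and degree $e$, is irreducible. It is smooth and surjective over the stacks of $G_0$ and of $G$. So one can choose $G_0$ very stable and $G\in M\setminus(\Theta_E\cup\Theta_{E'})$.

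Let $\pi:P=\PP(G_0)\to C$, and let $\Gamma\subset C\times P$ be the graph of $\pi$. The line bundle $\OO_P(-1)\subset\pi^*G_0$ defines a family of upper modifications of $G_0$:
\begin{equation}\label{eq:heckefamily}
0\to G_0\to\GG_P\to\big(\OO_P(-1)\otimes\pi^*K^{-1}\big)_\Gamma\to0 .
\end{equation}
\end{setup}

\begin{lemma}\label{lem:scroll}
The family $\GG_P$ defines a morphism $\rho:P\to M$. For a line bundle $B$ on $P$, the same for $E$ and $E'$, there is an exact sequence
\begin{equation}\label{eq:scroll}
0\to\Hom(G_0,E)\otimes\OO_P\to\pi^*E\otimes\OO_P(1)\to\rho^*\FF_E\otimes B\to0,
\end{equation}
and similarly for $E'$.
\end{lemma}

\begin{proof}
Let $G_1$ be a member of the family, and let $I\subset G_1$ have rank $0<j<k$. Applying \eqref{eq:verystable} to $I\cap G_0\subset G_0$ gives
$$
\langle I,G_1\rangle\ge\langle I\cap G_0,G_0\rangle-(k-j)\ge(k-j)(j\gamma-1)\ge0 .
$$
So $G_1$ is semistable, hence stable. This defines $\rho$, and $\GG_P$ differs from the pullback of $\GG$ by a line bundle on $P$.

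The space $\Ext^1(G_0,E)$ is a quotient of $\Ext^1(G,E)=0$. Apply the relative $\Hom(-,E)$ to \eqref{eq:heckefamily}. The relative $\Ext^1$ of the torsion term is $\pi^*E\otimes\OO_P(1)$, and the relative $\Hom(\GG_P,E)$ vanishes since $\rho(P)\not\subset\Theta_E$. This gives \eqref{eq:scroll}.
\end{proof}

\begin{proposition}\label{prop:recover}
Let $E,E'\in\SU$ have theta divisors, and let $A\in\Pic M$.
\begin{enumerate}
\item[(i)] If $\FF_{E'}\simeq\FF_E\otimes A$ and $c_1(A)=0$ in $H^2(M,\QQ)$, then $E'\simeq E$.
\item[(ii)] The sheaves $\FF_{E'}$ and $\FF_E^\dagger\otimes A$ are not isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) One has $\rho^*A=\pi^*L$ for some $L\in J$. Put $F=\rho^*\FF_E\otimes B\otimes\OO_P(-1)$. Since $k\ge2$, one has $R\pi_*\OO_P(-1)=0$. By \eqref{eq:scroll}, $\pi_*F=E$, and the kernel of $\pi^*\pi_*F\to F$ is $\OO_P(-1)^{\oplus r}$. The same holds for $E'$ and the sheaf $F\otimes\pi^*L$. Comparing direct images gives $E'\simeq E\otimes L$. Comparing kernels shows that $L^{\oplus r}$ is trivial, so $L$ is trivial.

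(ii) Transposition preserves $\ch_1$ and changes the sign of $\ch_2$. As $\ch(\FF_{E'})=\ch(\FF_E)$, an isomorphism would give $2\ch_2(\FF_E)=c_1(A)\ch_1(\FF_E)$. Thus $\ch_2$ would be a multiple of $\ch_1$ in rational cohomology. This property survives pulling back the class $[V^1]-[V^0]$ and twisting it by a line bundle, because its rank is zero.

Let $\mathcal P$ be a Poincar\'e bundle on $C\times J$, trivial on one slice $\{x\}\times J$. The family $\GG_P\otimes\mathcal P$ defines a morphism $P\times J\to M$. On $P\times J$, let $\xi=c_1(\OO_P(1))$, let $\mathfrak f$ be the class of a fiber of $\pi$, and let $\theta$ be the principal polarization of $J$. Let $p\in H^1(P)\otimes H^1(J)$ be the nonzero class pulled back from $c_1(\mathcal P)$.

By Grothendieck--Riemann--Roch, the direct image of $\mathcal{H}om(G_0\otimes\mathcal P,E)$ on $J$ has Chern character $r-rk\theta$. By \eqref{eq:heckefamily}, a twist of the pullback of $[V^1]-[V^0]$ then has Chern character
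$$
r\big(\exp(z)-1+k\theta\big),\qquad z=\xi+\tfrac dr\,\mathfrak f-p .
$$
So there would be a class $\alpha\in H^2(P\times J,\QQ)$ with
\begin{equation}\label{eq:divisible}
z^2=\alpha\,(z+k\theta).
\end{equation}

Restrict to $\ell\times J$, where $\ell$ is a line in a fiber of $\pi$. There $z=\xi$, $z^2=0$, and $z+k\theta$ is ample. Since $\dim(\ell\times J)\ge3$, hard Lefschetz shows that $\alpha$ restricts to zero. Hence $\alpha=c\,\mathfrak f+q$ with $c\in\QQ$ and $q\in H^1(P)\otimes H^1(J)$.

The component of \eqref{eq:divisible} in $H^1(P)\otimes H^3(J)$ is $k\theta q=0$, so $q=0$ because $g\ge2$. The component in $H^3(P)\otimes H^1(J)$ is then $-2\xi p=0$. This is false, since $1$ and $\xi$ are independent over $H^*(C)$.
\end{proof}

\section{The degree of the theta map}\label{sec:degree}

\subsection{The coprime case}

\begin{theorem}\label{thm:coprime}
Suppose that $\gcd(r,d)=1$, and let $E\in\SU$ have property {\rm(Q)}; for instance, let $E$ be very stable. Then:
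\begin{enumerate}
\item[(i)] $E$ has a theta divisor, and $\Theta_E$ is integral.
\item[(ii)] If $E'\in\SU$ and $\Theta_{E'}=\Theta_E$, then $E'\simeq E$.
\item[(iii)] The differential of $\vartheta$ at $E$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $k=r$. Put $m=r\gamma$, so that $rm=N$.

(i) By Lemma \ref{lem:count} and property (Q), the $G\in M$ admitting a nonzero non-injective map $G\to E$ or $E\to G\otimes K$ form a set of dimension at most $N-1$. The injective maps $s:G\to E$ are parametrized by the variety $Q^-$ of subsheaves of colength $m$ in $E$. The injective maps $t:E\to G\otimes K$ are parametrized by the analogous variety $Q^+$ for $E^\vee$. Both are irreducible of dimension $N$.

Hence $\Theta_E\ne M$. Moreover $\Theta_E$ is irreducible and is dominated by both $Q^-$ and $Q^+$, with finite general fiber. The fiber of $Q^-$ over $G$ is open in $\PP\Hom(G,E)$, so $\hom(G,E)=1$ at a general $G\in\Theta_E$. Thus $Q^-$ and $Q^+$ are birational to $\Theta_E$. At a general point $ts\ne0$, so $\Theta_E$ is reduced by Lemma \ref{lem:conormal}.

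(ii) For general $G\in\Theta_E$, the divisors $D=\operatorname{div}\det s$ and $D^+=\operatorname{div}\det t$ are reduced of degree $m$, and $D$ is general in $\operatorname{Sym}^mC$. Over a dense open set $T\subset\Theta_E$ they form divisors $\cD,\cD^+\subset T\times C$. These are irreducible. Indeed, $Q^-$ is birational to $\PP(E^\vee)^m/\mathfrak S_m$, so $\cD$ is dominated by $\PP(E^\vee)^m$, and likewise for $\cD^+$.

Since $D+D^+\sim rK$ and $D$ is general, $D$ and $D^+$ are not linearly equivalent. In particular $\cD\ne\cD^+$. After shrinking $T$, one may assume that $T$ is smooth and that $D\cap D^+=\emptyset$.

Now suppose $\Theta_{E'}=\Theta_E$. For $G\in T$ one has $\hom(G,E')=1$. Let $s':G\to E'$ and $t':E'\to G\otimes K$ be nonzero. By Lemma \ref{lem:conormal}, both $t's'$ and $ts$ span the conormal line of $\Theta_E$. So one may scale them to be equal; call this map $\phi$. Then $s'$ and $t'$ are injective.

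The divisors $D'=\operatorname{div}\det s'$ form a divisor $\cD'\le\cD+\cD^+$ of relative degree $m$. So $\cD'$ is $\cD$ or $\cD^+$. But $\OO(D')=\Lambda\otimes(\det G)^{-1}=\OO(D)$, hence $\cD'=\cD$.

The cokernel of $\phi:G\to G\otimes K$ is $\OO_D\oplus\OO_{D^+}$. Both $t(E)$ and $t'(E')$ are the preimage of $\OO_D$ in $G\otimes K$. Thus $E'\simeq E$.

(iii) Let $\eta\in\Ext^1(E,E)$ be a tangent vector killed by $d\vartheta$. The derivative of the equation of $\Theta_E$ along $\eta$ is then a multiple of that equation. By Lemma \ref{lem:conormal}, $\eta$ annihilates $st$ for all $G\in T$. Consider
$$
T\to\PP H^0(\End E\otimes K),\qquad G\mapsto[st].
$$
The map $\omega=st$ determines $D+D^+=\operatorname{div}\det\omega$. Once $D$ is chosen, it determines the sheaf $s(G\otimes K)$ between $\omega(E)$ and $E\otimes K$. So the displayed map has finite fibers. Its source and target have dimension $N$, so it is dominant. The elements $st$ therefore span $H^0(\End E\otimes K)=\Ext^1(E,E)^\vee$, and $\eta=0$.
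\end{proof}

\subsection{Singularities of the theta divisor}

In this subsection and the next, assume that $n\ge2$. Then $r\ge4$ and $r-k\ge2$.

\begin{lemma}\label{lem:badmaps}
Let $E\in\SU$ be very stable, and let $G$ range over $M$.
\begin{enumerate}
\item[(i)] The pairs $(G,[s])$ with $s:G\to E$ nonzero and not injective form a set of dimension at most $N-3$. So do the pairs $(G,[t])$ with $t:E\to G\otimes K$ nonzero and not generically surjective.
\item[(ii)] The pairs $(G,[s])$ with $s$ injective and $E/s(G)$ not locally free form a set of dimension at most $N-2$.
\item[(iii)] $E$ has a theta divisor, and $\Quot(E;k,e)$ is nonempty and smooth of dimension $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I$ be the image of $s$, of rank $j<k$. Then $\delta=\langle G,I\rangle\ge1$ by stability of $G$. By \eqref{eq:numerics} and \eqref{eq:verystable}, the Quot scheme containing $I$ has dimension $j^2\gamma-n\delta\ge0$. This forces $j\gamma\ge2$. Lemma \ref{lem:count} gives the bound
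$$
N-j(k-j)\gamma-(n-1)\delta\le N-3 .
$$
The statement on $t$ follows by duality.

(ii) Suppose $s(G)$ has colength $\ell\ge1$ in its saturation. By \eqref{eq:verystable}, the saturation moves in dimension $N-r\ell$. The pairs therefore move in dimension at most $N-(r-k)\ell\le N-2$.

(iii) By \eqref{eq:verystable}, $\Quot(E;k,e)$ is empty or smooth of dimension $N$. With (i), this shows that $\Theta_E\ne M$. Since $\Theta_E$ is ample, it has dimension $N$, so by (i) the Quot scheme is nonempty.
\end{proof}

\begin{proposition}\label{prop:singular}
For general $E\in\SU$, the singular locus of $\Theta_E$ has codimension at least $4$ in $M$. In particular, $\Theta_E$ is normal and integral.
\end{proposition}

\begin{proof}
Let $E$ be very stable. By Lemma \ref{lem:badmaps}(i), for $G$ outside a set of codimension at least $4$, every nonzero $s$ is injective and every nonzero $t$ is generically surjective. If moreover $\hom(G,E)=1$, then $st\ne0$. Since $st$ is not nilpotent, $ts\ne0$. So $\Theta_E$ is smooth at $G$, by Lemma \ref{lem:conormal}(i).

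It remains to exclude a component $Z$ of $\{\hom(G,E)\ge2\}\subset\cS\times M$ which dominates $\cS$ and has codimension at most $3$. Let $(E,G)$ be a general point of such a $Z$. The fibers of $Z\to\cS$ have dimension at least $N-2$. By Lemma \ref{lem:badmaps}, all nonzero $s$ are injective, all nonzero $t$ are generically surjective, and all but finitely many $[s]$ are embeddings of subbundles.

Choose two-dimensional subspaces $H\subset\Hom(G,E)$ and $H^*\subset\Hom(E,G\otimes K)$. By Lemma \ref{lem:conormal}(ii), $H\otimes H^*$ maps to the conormal space of $Z$, which has dimension at most $3$. Take a nonzero element $s_1\otimes t_1+s_2\otimes t_2$ of the kernel, where $s_1,s_2$ is a general basis of $H$. Then $t_1s_1+t_2s_2=0$, and $s_1t_1+s_2t_2$ is a scalar. Comparing traces gives
$$
s_1t_1=-s_2t_2 .
$$
Since $s_1,s_2$ are injective, both $t_1$ and $t_2$ are nonzero, hence generically surjective. So the subbundles $s_1(G)$ and $s_2(G)$ coincide. As $G$ is simple, $s_1$ and $s_2$ are proportional, a contradiction.

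Finally, $\Theta_E$ is a connected hypersurface which is regular in codimension one. So it is normal and integral.
\end{proof}

\subsection{Specialization of Quot schemes}

Let $f:\cQ\to\cS$ be the projective morphism with fibers $\Quot(E;k,e)$. It exists because scalar automorphisms of $E$ act trivially on subsheaves. A point of $\cQ$ is an extension $0\to G\to E\to Q\to0$, where $G$ need not be stable.

Up to a $\mu_r$-gerbe, $\cQ$ is open in the stack of all such extensions with $\det G\otimes\det Q$ identified with $\Lambda$. Hence $\cQ$ is smooth of dimension $\dim\cS+N$, and it maps smoothly to the corresponding stack of pairs $(G,Q)$. The morphism $f$ is smooth outside
$$
\Sigma=\{\Ext^1(G,Q)\ne0\}\subset\cQ .
$$

Let $\cS^\circ\subset\cS$ be the open set where $\chi(I,E/I)\ge-1$ for all subsheaves $I\subset E$ with $0<\rk I<r$. The pairs $(I\subset E)$ of a given type move in dimension $\dim\cS+\chi(I,E/I)$. So $\cS\setminus\cS^\circ$ has codimension at least $2$.

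\begin{lemma}\label{lem:critical}
The set $\Sigma\cap f^{-1}(\cS^\circ)$ has codimension at least $4$ in $\cQ$.
\end{lemma}

\begin{proof}
At a point of $\Sigma$ there is a nonzero map $t:Q\to G\otimes K$. Write its image as $I\otimes K$ with $I\subset G$. Let $j=\rk I$ and $\delta=\langle I,G\rangle$. For fixed $j$ and $\delta$, the codimension can be computed in the stack of pairs $(G,Q)$. The condition on determinants can be ignored, since the locus is invariant under twisting both sheaves by $J$.

Let $A$ and $B$ be the kernel and cokernel of $t$, and put $I'=I\otimes K$. A triple $(G,Q,t)$ amounts to two extensions
$$
0\to A\to Q\to I'\to0,\qquad 0\to I'\to G\otimes K\to B\to0 .
$$
So the dimension of the stack of pairs exceeds that of the stack of triples by
$$
-\chi(A,I')-\chi(I',I')-\chi(I',B)=\chi(I,E)-2\chi(I,G)+\chi(I,I).
$$
Since $t$ can be scaled, \eqref{eq:numerics} shows that the codimension is at least
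$$
c=1+(n-2)\delta+j(2k-j)\gamma .
$$

If $\delta\ge0$, then $c\ge2k\ge4$. If $\delta<0$, then $j<k$. In this case the condition $E\in\cS^\circ$ gives $n\delta+j^2\gamma=\chi(I,E/I)\ge-1$. Hence $c\ge-2\delta+2j(k-j)\gamma\ge4$.
\end{proof}

\begin{lemma}\label{lem:monodromy}
Let $U=\cS^\circ\setminus f(\Sigma)$, a nonempty open set. For $E\in U$, the rational first Chern class of every line bundle on $f^{-1}(E)$ comes from $\Pic(\cQ)\otimes\QQ$.
\end{lemma}

\begin{proof}
The set $U$ contains the very stable bundles. The first step is to show that $R^2f_*\QQ$ is constant on $U$.

The stack of bundles with determinant $\Lambda$ has the homotopy type of the classifying space of a gauge group with structure group $\mathrm{SL}_r$ (\cite{AB}). This gauge group is connected, as $\mathrm{SL}_r(\CC)$ is $2$-connected. So the stack is simply connected. The non-stable locus has codimension at least $(r-1)\gamma\ge3$. Hence $\cS$ and $\cS^\circ$ are simply connected. Therefore $\pi_1(U)$ is generated by conjugates of small loops around the divisorial components of $f(\Sigma)\cap\cS^\circ$.

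Let $\Delta$ be such a component. A general complete intersection curve in $\cS^\circ$ meets $\Delta$ transversally at general points. By Bertini's theorem, its preimage in $\cQ$ is smooth of dimension $N+1$. By Lemma \ref{lem:critical}, the critical locus of $f$ over a general point of $\Delta$ has dimension at most
$$
(\dim\cS+N-4)-(\dim\cS-1)=N-3 .
$$

By \cite{KM}, the Milnor fiber of a holomorphic function on an $(N+1)$-dimensional manifold is $(N-\sigma-1)$-connected, where $\sigma$ is the dimension of the critical locus. Here all Milnor fibers are thus $2$-connected. So the specialization map from $H^2$ of the special fiber to $H^2$ of a nearby fiber is an isomorphism. The local monodromy on $H^2$ is therefore trivial, and so is the global monodromy.

Let $\overline{\cQ}$ be a smooth projective compactification of $\cQ$. By the invariant cycle theorem (\cite[4.1.1]{Del}), the image of $H^2(\overline{\cQ},\QQ)\to H^2(f^{-1}(E),\QQ)$ is the monodromy invariant part. Hence this map is onto. Polarizable Hodge structures are semisimple, so Hodge classes lift to Hodge classes. The Lefschetz theorem on $(1,1)$-classes concludes the proof.
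\end{proof}

\begin{proposition}\label{prop:classes}
Let $E\in\SU$ be general, and let $\Theta^\circ$ be the smooth locus of $\Theta_E$. The rational first Chern class of every line bundle on $\Theta^\circ$ lies in the span of $c_1(\FF_E)$ and the image of $H^2(M,\QQ)$.
\end{proposition}

\begin{proof}
Let $\Theta^1\subset\Theta^\circ$ be the open set where $G\to E$ is a subbundle. By Lemma \ref{lem:badmaps} its complement has codimension at least $2$. So it suffices to prove the statement on $\Theta^1$.

The natural map $\Theta^1\to f^{-1}(E)$ is an injective morphism between smooth schemes of dimension $N$, hence an open immersion. So line bundles on $\Theta^1$ extend to $f^{-1}(E)$. By Lemma \ref{lem:monodromy}, it is enough to treat the restriction of a line bundle $\mathcal B$ on $\cQ$.

Let $\mathfrak Y$ be the stack of triples consisting of a point $G\in M$, a vector bundle $Q$ of rank $r-k$, and an isomorphism $\det\GG_G\otimes\det Q\simeq\Lambda$. Let $\mathfrak E\to\mathfrak Y$ be the vector bundle stack of extensions of $Q$ by $\GG_G$. The open substack of $\mathfrak E$ where the middle term is stable maps to $\cQ$. The pullback of $\mathcal B$ to it extends to the smooth stack $\mathfrak E$. By homotopy invariance, the extension comes from a line bundle $\mathcal B'$ on $\mathfrak Y$.

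The morphism $\mathfrak Y\to M$ is smooth, and its geometric fibers are stacks of bundles with fixed determinant. Such a stack is integral and has only constant regular functions. Its Picard group is generated by the determinant of cohomology $\lambda(Q)$ (\cite[Theorem 3.1]{Hof}). By Hilbert's Theorem 90, $\mathcal B'$ agrees with a power of $\lambda(Q)$ on the generic fiber. Since the fibers are integral, $\mathcal B'$ differs from this power by a line bundle pulled back from $M$.

Let $S^\times\to\Theta^1$ be the complement of the zero section in the line bundle $S$ of \eqref{eq:S}. On $C\times S^\times$ there is an exact sequence $0\to\GG\to E\to Q\to0$. It defines a map $S^\times\to\mathfrak E$, and it shows that $\lambda(Q)\simeq\lambda(\GG)^{-1}$ there. So the pullback of $\mathcal B$ to $S^\times$ comes from $M$.

The kernel of $\Pic\Theta^1\to\Pic S^\times$ is generated by $S$. Hence $\mathcal B|_{\Theta^1}$ is a power of $S$ times a line bundle from $M$. Now use \eqref{eq:S}.
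\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $C$ be a smooth projective complex curve of genus $g\ge2$, and suppose that $r\nmid d$. A general $E\in\SU_C(r,\Lambda)$ has a theta divisor, and it is the only semistable bundle of rank $r$ and determinant $\Lambda$ with that theta divisor. Consequently $\vartheta$ and $\varphi$ are birational onto their images.
\end{theorem}

\begin{proof}
The last assertion follows from the first, by Remark \ref{rem:subsystem}, since the characteristic is zero. For $n=1$ the first assertion is contained in Theorem \ref{thm:coprime}.

Let $n\ge2$. Take $E$ as in Propositions \ref{prop:singular} and \ref{prop:classes}, and suppose that $\Theta_{E'}=\Theta_E=:\Theta$. The sheaves $\FF_E$, $\FF_E^\dagger$ and $\FF_{E'}$ are reflexive of rank one on the normal variety $\Theta$, and invertible on $\Theta^\circ$.

Cut $M$ by general very ample divisors down to a smooth threefold $X$. By Proposition \ref{prop:singular}, $Y=X\cap\Theta$ is a smooth surface contained in $\Theta^\circ$. It is ample in $X$. Write $i:Y\to X$ for the inclusion, and $W\subset H^2(Y,\QQ)$ for the image of $H^2(M,\QQ)$. Two facts are needed.
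\begin{enumerate}
\item[(a)] \emph{The restriction $\Pic\Theta^\circ\to\Pic Y$ is injective.} Indeed, by \cite[Theorem 1]{RS}, the class group of a normal projective variety of dimension at least $3$ injects into that of a general member of an ample base point free linear system.
\item[(b)] \emph{A line bundle on $Y$ whose rational class lies in $W$ is the restriction of a line bundle on $M$.} Indeed, by the Lefschetz hyperplane theorem, restriction from $M$ to $Y$ is an isomorphism on $H^1(-,\mathbb Z)$, and is injective with torsion-free cokernel on $H^2(-,\mathbb Z)$. It respects the Hodge decomposition.
\end{enumerate}

Let $\nu=c_1(\OO_Y(\Theta))$, and put
$$
u=c_1(\FF_E|_Y)-\nu/2,\qquad u'=c_1(\FF_{E'}|_Y)-\nu/2 .
$$
By Grothendieck--Riemann--Roch,
$$
\ch(\FF_E)|_X=i_*\big(1+u+u^2/2+\nu^2/24\big),
$$
and similarly for $E'$. As $\ch(\FF_E)=\ch(\FF_{E'})$, it follows that $i_*u=i_*u'$ and $u^2=u'^2$.

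The space $W$ is also the image of $H^2(X,\QQ)$. By hard Lefschetz, $H^2(Y,\QQ)=W\oplus W^\perp$ as Hodge structures, with $W^\perp=\ker i_*$. Write $u=u_0+u_1$ accordingly. By Proposition \ref{prop:classes}, $u'\in\QQ u+W$. Together with $i_*u=i_*u'$, this gives $u'=u_0+au_1$ for some $a\in\QQ$. Hence $(a^2-1)u_1^2=0$.

The class $u_1$ is of type $(1,1)$ and orthogonal to $\nu$. By the Hodge index theorem, either $u_1=0$ or $u_1^2<0$. In both cases $u'=u_0\pm u_1$.

If $u'=u_0-u_1$, then $u+u'\in W$. By (a), (b), \eqref{eq:S} and reflexivity, $\FF_{E'}\simeq\FF_E^\dagger\otimes A$ for some $A\in\Pic M$. This contradicts Proposition \ref{prop:recover}(ii).

So $u'=u$. In the same way, $\FF_{E'}\simeq\FF_E\otimes A$, where now $c_1(A)=0$ in $H^2(M,\QQ)$. Proposition \ref{prop:recover}(i) gives $E'\simeq E$.
\end{proof}

\section{Applications}\label{sec:applications}

Theorem \ref{thm:coprime} applies to special bundles as well as general ones. In rank three, it is combined here with a second criterion so as to cover the whole moduli space.

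Say that $\varphi$ \emph{separates} $E$ if it is defined and immersive at $E$, and no other point has the same image.

\subsection{A criterion in degree one}

\begin{proposition}\label{prop:plucker}
Let $d=1$ and $E\in\SU$. Suppose that for every subsheaf $E_0\subset E$ of colength one there is $L\in\Pic^\gamma(C)$ with $H^0(E_0\otimes L)=0$. Then $\varphi$ separates $E$.
\end{proposition}

\begin{proof}
Let $\cE$ be a universal bundle on $C\times\SU$. For $L\in\Pic^\gamma(C)$, the direct image of $\cE\otimes L$ on $\SU$ is represented by a map of bundles $V^0\to V^1$ with $\rk V^0=\rk V^1+1$. The line bundle $\mathcal N=\det V^1\otimes(\det V^0)^{-1}$ does not depend on $L$, because $\Pic\SU$ is discrete.

The maximal minors define a section of $V^0\otimes\mathcal N$ lying in the kernel, hence a map
$$
\sigma_L:L^{-1}\to\cE\otimes\mathcal N .
$$
It is nonzero on $C\times\{E\}$ precisely when $h^0(E\otimes L)=1$.

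Let $x\in C$ and $0\ne\lambda\in E_x^\vee$, and let $E_0=\ker(\lambda:E\to\CC_x)$. If $H^0(E_0\otimes L)=0$, then $h^0(E\otimes L)=1$ and $\lambda(\sigma_L(x))\ne0$. So the hypothesis says that the $\sigma_L$ generate $E$ at every point. Choose finitely many that do, and take their sum
$$
\varepsilon:R=\textstyle\bigoplus_iL_i^{-1}\to\cE\otimes\mathcal N .
$$

Let $G^\vee$ be the kernel of a surjection from a sum of $r$ line bundles of degree $\gamma$ onto $\CC_x$. Then $G$ has rank $r$ and degree $e$. Computing the determinant of cohomology of $\cE\otimes G^\vee$ gives $\LL\simeq\mathcal N^r\otimes\det\cE_x$. Hence $\det(\cE\otimes\mathcal N)\simeq\Lambda\boxtimes\LL$. So $\bigwedge^r\varepsilon$ defines a map
$$
\psi:\SU\dashrightarrow\PP\Hom\big(\textstyle\bigwedge^rR,\Lambda\big)
$$
given by a subsystem of $|\LL|$, and $\psi$ is defined at $E$.

A map from $R$ to a bundle of rank $r$ is surjective exactly when its $r$-th exterior power is. In that case the exterior power, up to a unit, determines the kernel, by the Pl\"ucker embedding. This holds over any base, in particular over $\CC$ and over the dual numbers. So the scheme-theoretic fiber of $\psi$ through $E$ is the reduced point $E$. Conclude by Remark \ref{rem:subsystem}.
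\end{proof}

\subsection{Bundles of rank three}

For a bundle $V$ of rank three, put $R_a(V)=\Quot(V;1,a)$. For $x\in C$, let $h_x$ be the dual of the restriction of the universal subsheaf to $\{x\}\times R_a(V)$. The empty set has dimension $-1$.

\begin{lemma}\label{lem:linesub}
The line bundle $h_x$ is ample, and $\dim R_a(V)\le\dim R_{a+1}(V)+3$.
\end{lemma}

\begin{proof}
Embed $V$ in $\OO_C(mx)^{\oplus3}$ with $m\gg0$. This gives an injective morphism
$$
R_a(V)\to R_a\big(\OO_C(mx)^{\oplus3}\big)=\PP(\Pi^{\oplus3}),
$$
where $\Pi$ is the Picard bundle on $\Pic^{m-a}(C)$, normalized at $x$. The pullback of $\OO(1)$ is $h_x$. As $\Pi^\vee$ is ample (\cite[VII.2.2]{ACGH}), so is $h_x$.

Evaluating the universal inclusion at $x$ gives three sections of $h_x$. Their common zero set is identified with $R_{a+1}(V)$ by $I\mapsto I(x)$. The inequality follows by ampleness.
\end{proof}

\begin{theorem}\label{thm:rank3}
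Let $C$ be a smooth projective complex curve of genus $g\ge2$, and let $\Lambda$ have degree prime to $3$. Then $\LL$ is very ample on $\SU_C(3,\Lambda)$.
\end{theorem}

\begin{proof}
After twisting and dualizing, one may assume $d=1$. It suffices to show that $\varphi$ separates every $E\in\SU$.

By Proposition \ref{prop:plucker}, one may assume that there are $x\in C$ and $0\ne\lambda\in E_x^\vee$ such that $E_0=\ker\lambda$ satisfies $H^0(E_0\otimes L)\ne0$ for all $L\in\Pic^\gamma(C)$. The bundle $E_0$ is semistable of degree $0$. By Raynaud's theorem (\cite{Ray}; see also \cite[Proposition 1.6]{Bea}), a semistable bundle $F$ of degree $0$ and rank at most $2$ has $H^0(F\otimes L)=0$ for general $L$. So $E_0$ cannot have a Jordan--H\"older filtration with two or more factors. That is, $E_0$ is stable.

On $R_0(E)$, evaluation at $x$ followed by $\lambda$ is a section of $h_x$. A zero of it would be a line subsheaf of degree $0$ in $E_0$, so it has none. Hence $\dim R_0(E)\le0$.

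On $R_{-1}(E^\vee)$, evaluation at $x$ modulo $\CC\lambda$ gives two sections of $h_x$. Every point $I$ of $R_{-1}(E^\vee)$ is a subbundle, by stability of $E^\vee$. At a common zero one would have $I_x=\CC\lambda$. Then the kernel of $E\to I^\vee$ would be a subsheaf of $E_0$ of rank two and degree $0$, which is impossible. Hence $\dim R_{-1}(E^\vee)\le1$.

By Lemma \ref{lem:linesub}, for all $m\ge0$,
$$
\dim R_{-m}(E)\le3m,\qquad\dim R_{-1-m}(E^\vee)\le1+3m .
$$
A line subbundle $I\subset E$ of degree $-m$ has $\langle I,E\rangle=1+3m$. A subbundle $I\subset E$ of rank two and degree $-m$ corresponds to a point of $R_{-1-m}(E^\vee)$, and has $\langle I,E\rangle=2+3m$. By stability, $E$ has no proper subbundles of positive degree.

Thus $E$ has property (Q), and $\varphi$ separates $E$ by Theorem \ref{thm:coprime} and Remark \ref{rem:subsystem}.
\end{proof}

\begin{thebibliography}{99}

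\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem{AB} M.~F.~Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{Bea} A.~Beauville, \emph{Vector bundles on curves and theta functions}, Adv. Stud. Pure Math. \textbf{45} (2006), 145--156.

\bibitem{BV99} S.~Brivio and A.~Verra, \emph{On the theta divisor of $SU(2,1)$}, Internat. J. Math. \textbf{10} (1999), 925--942.

\bibitem{BV02} S.~Brivio and A.~Verra, \emph{On the theta divisor of $SU(r,1)$}, Nagoya Math. J. \textbf{165} (2002), 179--193.

\bibitem{BV12} S.~Brivio and A.~Verra, \emph{Pl\"ucker forms and the theta map}, Amer. J. Math. \textbf{134} (2012), 1247--1273.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

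\bibitem{DN} J.-M.~Drezet and M.~S.~Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

\bibitem{EP} E.~Esteves and M.~Popa, \emph{Effective very ampleness for generalized theta divisors}, Duke Math. J. \textbf{123} (2004), 429--444.

\bibitem{GHS} O.~Garc\'ia-Prada, J.~Heinloth and A.~Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. \textbf{16} (2014), 2617--2668.

\bibitem{HH} G.~H.~Hitching and M.~Hoff, \emph{Tangent cones to generalised theta divisors and generic injectivity of the theta map}, Compos. Math. \textbf{153} (2017), 2643--2657.

\bibitem{Hof} N.~Hoffmann, \emph{The Picard group of a coarse moduli space of vector bundles in positive characteristic}, arXiv:1204.4418.

\bibitem{KM} M.~Kato and Y.~Matsumoto, \emph{On the connectivity of the Milnor fiber of a holomorphic function at a critical point}, in: Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975, 131--136.

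\bibitem{Lau} G.~Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. \textbf{57} (1988), 647--671.

\bibitem{LB} \emph{Linear bounds for generalized theta functions}, preprint, arXiv:2612.46892.

\bibitem{NR} M.~S.~Narasimhan and S.~Ramanan, \emph{Geometry of Hecke cycles I}, in: C.~P.~Ramanujam, a tribute, Springer, 1978, 291--345.

\bibitem{Popa} M.~Popa, \emph{Generalized theta linear series on moduli spaces of vector bundles on curves}, arXiv:0712.3192.

\bibitem{PR} M.~Popa and M.~Roth, \emph{Stable maps and Quot schemes}, Invent. Math. \textbf{152} (2003), 625--663.

\bibitem{RS} G.~V.~Ravindra and V.~Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. \textbf{15} (2006), 563--590.

\bibitem{Ray} M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

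\bibitem{RT} B.~Russo and M.~Teixidor i Bigas, \emph{On a conjecture of Lange}, J. Algebraic Geom. \textbf{8} (1999), 483--496.

\bibitem{Voi} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
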